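\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\sL}{\mathcal L}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Dimension types of Markov compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all cohomological dimension functions of Markov compacta.
For a Markov compactum $X$, a single positive integer annihilates all the
groups $\check H^k(X,A;\Z)$ with $k>\dim_\Q X$. It follows that
$\dim_{\Z_{(p)}}X=\max\{\dim_\Q X,\dim_{\Z_p}X\}$ for every prime $p$, and
that $\dim X^m=m\dim X$, as conjectured by Dranishnikov. We realize every
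dimension function compatible with this restriction. In particular, there
are Markov compacta of any positive rational dimension with
$\dim_{\Z_p}X=1$ for all $p$ at once. For compacta generated by finitely
many substitution rules, the only further restriction is recursive
enumerability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Markov compacta}

Let $\{K_i,\phi^{i+1}_i\}$ be an inverse sequence of finite simplicial
complexes in which the preimage of every simplex is a subcomplex. For
$A\subset K_i$ we put $A[a]=(\phi^{i+a}_i)^{-1}(A)$. Each simplex
$\sigma\subset K_i$ gives a sequence
$$S_\sigma=\{\sigma\leftarrow\sigma[1]\leftarrow\sigma[2]\leftarrow\cdots\}.$$
An isomorphism of two such sequences consists of simplicial isomorphisms
that commute with the bonding maps.

\begin{Def}\label{markov}
The sequence $\{K_i,\phi^{i+1}_i\}$ is \emph{Markov} if
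\begin{enumerate}
\item the sequences $S_\sigma$ fall into finitely many isomorphism classes;
\item for every $i$, the maximal diameter of $\phi^j_i(\sigma)$ over the
simplices $\sigma\subset K_j$ tends to $0$ as $j\to\infty$.
\end{enumerate}
Its limit is called a \emph{Markov compactum}.
\end{Def}

This notion was introduced by Dranishnikov \cite{Dr3}, following Gromov.
The mesh condition (2) is not written in \cite[Definition 1.1]{Dr3}, but the
proof of the main theorem there uses it through \cite[Lemma 2.3]{Dr3}. It
holds for the compacta defined by one building block in \cite{Dr3}. It also
holds for the sequences by which Pawlik \cite{Pa} presented the boundaries of
hyperbolic groups. We assume it throughout.

\subsection{Finitely defined compacta}

Definition~\ref{markov} does not say how the sequences over adjacent simplices
are glued together, and the gluing may carry infinite information. We therefore
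also consider a smaller class.

\begin{Def}\label{finite}
Suppose that the simplices are divided into finitely many \emph{types}, and
that one isomorphism $S_\sigma\to S_{\sigma'}$ is chosen for each ordered pair
of simplices of the same type. The choice is \emph{coherent} if the chosen
isomorphisms are closed under composition and under restriction to $S_\rho$,
where $\rho$ is any simplex of any $\sigma[a]$, $a\ge0$. The limit of a Markov
sequence with a coherent choice is called \emph{finitely defined}.
\end{Def}

In this case $K_{i+1}$ is obtained from $K_i$ by replacing each simplex with
the model of its type and gluing the models by a fixed finite list of rules.
In particular, one can compute the complexes $K_i$ and the carrier in $K_i$ of
each simplex of $K_{i+1}$. (The \emph{carrier} of a set is the smallest simplex
containing it.) Compacta defined by one building block are finitely defined:
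the characteristic maps provide a coherent choice. Related notions of finite
description appear in \cite{Pa}, \cite{BN} and \cite{Ne}.

\subsection{Cohomological dimension}

We use the following facts about nonempty finite-dimensional compacta
\cite[\S\S1--3]{Dr2}. The dimension $\dim_GX$ is the largest $k$ such that
$\check H^k(X,A;G)\ne0$ for some closed $A\subset X$. The inequality
$\dim_GX\le m$ holds if and only if $\check H^m(X;G)\to\check H^m(A;G)$ is onto
for all closed $A$. If $\dim X>0$ and $G\ne0$, then $1\le\dim_GX\le\dim X$.
For a field $F$ we have $\dim_F(X\times Y)=\dim_FX+\dim_FY$.

By Bockstein's theorem, all cohomological dimensions of $X$ are determined by
those for $\Q$, $\Z_{(p)}$, $\Z_p=\Z/p\Z$ and $\Z_{p^\infty}$, and
$\dim X=\max_p\dim_{\Z_{(p)}}X$. We need these Bockstein inequalities:
\begin{gather}
\dim_{\Z_p}X-1\le\dim_{\Z_{p^\infty}}X\le\dim_{\Z_p}X,\label{B1}\\
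\max\{\dim_\Q X,\dim_{\Z_p}X\}\le\dim_{\Z_{(p)}}X,\label{B2}\\
\dim_{\Z_{p^\infty}}X\le\max\{\dim_\Q X,\dim_{\Z_{(p)}}X-1\}.\label{B3}
\end{gather}
If the four dimensions coincide, $X$ is \emph{$p$-regular}; otherwise it is
\emph{$p$-singular}. For arbitrary compacta the possible dimension functions
are described by Dranishnikov's realization theorem \cite{Dr1}, \cite{Dr2}.

The main restriction known for Markov compacta is that
$\dim_{\Z_{(p)}}X=\dim_\Q X$ for all but finitely many $p$
\cite[Theorem 2.4]{Dr3}. Examples that are singular at finitely many prescribed
primes are given in \cite[Theorems 3.1 and 4.1]{Dr3}. In the same paper
Dranishnikov suggested that a Markov compactum has only finitely many singular
primes. He also conjectured that $\dim X^m=m\dim X$ for all Markov compacta,
and proved this for $n$-dimensional compacta defined by one block over
$\Delta^n$ \cite[Theorem 2.11]{Dr3}. He later proved the analogous formula
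$\operatorname{cd}(\Gamma\times\Gamma)=2\operatorname{cd}\Gamma$ for groups with
a finite classifying space \cite{Dr4}.

\subsection{Main results}

Our first theorem strengthens \cite[Theorem 2.4]{Dr3} and proves the conjecture.

\begin{Thm}\label{exponent}
For every Markov compactum $X$ there is an integer $N\ge1$ such that
$$N\cdot\check H^k(X,A;\Z)=0$$
for all $k>\dim_\Q X$ and all closed $A\subset X$. Moreover,
\begin{enumerate}
\item $\dim_{\Z_{(p)}}X=\dim_\Q X$ for every prime $p$ not dividing $N$;
\item $\dim_{\Z_{(p)}}X=\max\{\dim_\Q X,\dim_{\Z_p}X\}$ for every prime $p$;
\item $\dim X^m=m\dim X$ for every $m$.
\end{enumerate}
\end{Thm}

By (2), the dimension function of a Markov compactum is determined by its
values on $\Q$, $\Z_p$ and $\Z_{p^\infty}$. Apart from the zero function, the
complete list is as follows.

\begin{Thm}\label{main}
Let $q$, $d_p$, $e_p$ be positive integers, where $p$ runs over the primes.
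A Markov compactum $X$ with
$$\dim_\Q X=q,\qquad \dim_{\Z_p}X=d_p,\qquad \dim_{\Z_{p^\infty}}X=e_p
\quad\text{for all }p$$
exists if and only if
\begin{enumerate}
\item[(a)] $d_p-1\le e_p\le d_p$ for every $p$;
\item[(b)] there are only finitely many $p$ with $d_p>q$, and $e_p=d_p-1$ for
each of them.
\end{enumerate}
A finitely defined $X$ with these dimensions exists if and only if, in addition,
\begin{enumerate}
\item[(c)] for every $m$ the sets $\{p\mid d_p\le m\}$ and $\{p\mid e_p\le m\}$
are recursively enumerable.
\end{enumerate}
\end{Thm}

Thus Markov compacta have continuum many dimension functions. The suggestion
about singular primes fails even for finitely defined compacta, as two special
cases of Theorem~\ref{main} show.

\begin{Cor}
For every $n\ge2$ there is a finitely defined Markov compactum $X$ with
$\dim X=\dim_\Q X=n$ and $\dim_{\Z_p}X=1$ for all primes $p$. There is also a
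finitely defined $2$-dimensional Markov compactum for which no algorithm
computes $\dim_{\Z_p}X$ from $p$.
\end{Cor}

Undecidability of the homeomorphism problem for a related class, that of
automatic spaces, was shown by Kopra and Salo \cite{KS}.

\subsection{Open problems}

The compacta constructed here use many types of simplices. We do not know
whether a compactum defined by one building block, or the boundary of a
hyperbolic group, can have infinitely many singular primes. We also do not know
whether Theorem~\ref{exponent} survives if the mesh condition is replaced by the
assumption that the bonding maps are affine on simplices.

\section{Restrictions on cohomological dimensions}

\subsection{Uniform vanishing}

Let $X$ be the limit of a Markov sequence $\{K_i,\phi^{i+1}_i\}$, and let
$n=\max_i\dim K_i$. For closed $A\subset X$, let $A_i$ be the smallest
subcomplex of $K_i$ containing $\phi^\infty_i(A)$. The mesh condition gives
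$(X,A)=\varprojlim(K_i,A_i)$, so
\begin{equation}\label{cont}
\check H^k(X,A;G)=\varinjlim H^k(K_i,A_i;G),
\end{equation}
and likewise for $\check H^k(A;G)$. We abbreviate
$H^k_\sigma(a;G)=H^k(\sigma[a],\partial\sigma[a];G)$.

The next lemma is a standard filtration argument. In the proof of
\cite[Theorem 2.4]{Dr3} the excluded primes are chosen after a depth has been
fixed. The lemma shows that finitely many depths suffice.

\begin{Lem}\label{filtration}
Let $0=a_0\le a_1\le\dots\le a_{n+1}$ be integers, and let
$G_0\subset G_1\subset\dots\subset G_{n+1}$ be abelian groups. Suppose that
\begin{equation}\label{cert}
H^k_\sigma(a_s;G_s)\longrightarrow H^k_\sigma(a_{s+1};G_{s+1})\quad\text{is zero}
\end{equation}
for all simplices $\sigma$ and all $s=0,\dots,n$. Then
$\check H^k(X,A;G_0)\to\check H^k(X,A;G_{n+1})$ is zero for every closed
$A\subset X$.
\end{Lem}

\begin{proof}
By \eqref{cont} it suffices to treat the image of a class
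$\gamma\in H^k(K_i,L;G_0)$, where $L$ is a subcomplex. Put $L_{-1}=L$ and
$L_s=L\cup K_i^{(s)}$. We show by induction on $s$ that the image of $\gamma$ in
$H^k(K_i[a_s],L[a_s];G_s)$ comes from a class
$$\gamma_s\in H^k(K_i[a_s],L_{s-1}[a_s];G_s).$$
Take $\gamma_0=\gamma$. By excision,
$$H^k(L_s[a],L_{s-1}[a];G)=\bigoplus_\sigma H^k_\sigma(a;G),$$
where $\sigma$ runs over the $s$-simplices of $K_i$ not in $L$. This splitting is
natural in $a$ and $G$. By \eqref{cert}, the image of $\gamma_s$ at depth
$a_{s+1}$ with coefficients $G_{s+1}$ restricts to zero on the pair
$(L_s[a_{s+1}],L_{s-1}[a_{s+1}])$. The exact sequence of the triple now gives
$\gamma_{s+1}$. Since $L_n=K_i$, we have $\gamma_{n+1}=0$.
\end{proof}

\begin{Lem}\label{depths}
Let $G$ be the union of a nondecreasing sequence of cyclic subgroups, and let
$k>\dim_GX$. Then \eqref{cert} holds for some depths $a_s$ and some terms $G_s$
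of this sequence, with $G_0$ its first term.
\end{Lem}

\begin{proof}
Suppose that $a_s$ and $G_s$ are chosen. The group $H^k_\sigma(a_s;G_s)$ is
finitely generated. The direct limit of the groups $H^k_\sigma(a;G')$, over all
$a$ and all terms $G'$, is
$\check H^k(\sigma[\infty],\partial\sigma[\infty];G)$. It vanishes because
$\sigma[\infty]$ is closed in $X$. Hence $H^k_\sigma(a_s;G_s)$ dies at a finite
stage. There are finitely many isomorphism classes of sequences $S_\sigma$, so
one stage $(a_{s+1},G_{s+1})$ serves all $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exponent}]
Put $q=\dim_\Q X$ and write $\Q=\bigcup_t\frac1{t!}\Z$. By
Lemmas~\ref{filtration} and \ref{depths}, for each $k$ with $q<k\le n$ there is
$N_k$ such that $\Z\subset\frac1{N_k}\Z$ induces zero on all the groups
$\check H^k(X,A;\Z)$. This means that $N_k$ annihilates them. The groups vanish
for $k>n$, so we take $N=\prod_kN_k$.

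Since $\check H^k(X,A;\Z_{(p)})=\check H^k(X,A;\Z)\otimes\Z_{(p)}$, statement (1)
follows from \eqref{B2}. Suppose that $d=\dim_{\Z_{(p)}}X>q$. For some $A$ the
group $\check H^d(X,A;\Z)\otimes\Z_{(p)}$ is a nonzero $p$-group of bounded
exponent, so it is not divisible by $p$. Therefore
$$0\ne\check H^d(X,A;\Z)\otimes\Z_p\subset\check H^d(X,A;\Z_p).$$
Together with \eqref{B2}, this proves (2). By (2) there is a field $F$ with
$\dim_FX=\dim X$. Then $m\dim X\ge\dim X^m\ge\dim_FX^m=m\dim X$.
\end{proof}

\subsection{Necessity in Theorem~\ref{main}}

We will twice use the following consequence of the exact sequence
$0\to\Z_p\to\Z_{p^\infty}\to\Z_{p^\infty}\to0$. The image of
$\check H^k(X,A;\Z_p)$ in the $p$-torsion group $\check H^k(X,A;\Z_{p^\infty})$
is the kernel of multiplication by $p$. Hence
\begin{equation}\label{socle}
\check H^k(X,A;\Z_{p^\infty})=0\iff
\check H^k(X,A;\Z_p)\to\check H^k(X,A;\Z_{p^\infty})\text{ is zero}.
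\end{equation}

\begin{Prop}\label{necessity}
The dimensions of a Markov compactum of positive dimension satisfy {\rm(a)} and
{\rm(b)}. If it is finitely defined, they also satisfy {\rm(c)}.
\end{Prop}

\begin{proof}
Condition (a) is \eqref{B1}. If $d_p>q$, then Theorem~\ref{exponent} shows that
$p$ divides $N$ and $\dim_{\Z_{(p)}}X=d_p$. Now \eqref{B3} gives $e_p\le d_p-1$,
which proves (b).

Let $G$ be $\Z_p$ or $\Z_{p^\infty}$. By Lemmas~\ref{filtration} and \ref{depths}
and by \eqref{socle}, we have $\dim_GX\le m$ if and only if, for each $k$ with
$m<k\le n$, condition \eqref{cert} holds for some depths $a_s$ and some finite
subgroups $\Z_p=G_0\subset\dots\subset G_{n+1}$ of $G$. It suffices to test
\eqref{cert} on one simplex of each type. If $X$ is finitely defined, this is a
finite computation, because the carriers give simplicial approximations of the
bonding maps. Searching through all primes, depths and subgroups, we enumerate
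the two sets in (c).
\end{proof}

\section{Markov compacta defined by a sequence of blocks}

\subsection{Blocks and weights}

A \emph{complex over} a simplicial complex $B$ is a simplicial complex $K$ with a
simplicial map $K\to B$ that is injective on each simplex. Let $K(\sigma)$ be the
set of simplices mapped onto $\sigma$; these sets will always be finite. The
complex $K$ is determined by them and by the face maps $K(\sigma)\to K(\rho)$,
$\rho\subset\sigma$. Conversely, a compatible system of sets and face maps defines
a complex over $B$ if each element is determined by its vertices. In any case it
defines one over the barycentric subdivision $\beta B$. Complexes over $B$ can be
subdivided along with $B$, pulled back by simplicial maps $B'\to B$, and
multiplied fibrewise.

Let $R$ be a commutative ring with unit. An \emph{$R$-weight} on $K$ is a family
of $R$-valued measures $w$ of total mass $1$ on the sets $K(\sigma)$ which are
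pushed to one another by the face maps. Weights pass to subdivisions and
pull-backs, multiply in fibre products, and push forward under maps over $B$. The
formula $\sigma\mapsto\sum_{s\in K(\sigma)}w(s)s$ defines a chain map that splits
the projection. Thus, if $K$ has an $R$-weight, then
\begin{equation}\label{split}
H^*(B;G)\to H^*(K;G)\quad\text{is injective for every $R$-module $G$.}
\end{equation}

Fix $n\ge2$ and a subdivision $B$ of $\Delta^n$. A \emph{block} is a complex $E$
over $B$ such that the preimage $E_\sigma$ of each face $\sigma$ of $\Delta^n$ is
nonempty and connected. Given a space $Z$ with a map to $\Delta^n$, we call a map
$Z\to E$ \emph{admissible} if it sends the preimage of each face $\sigma$ into
$E_\sigma$. In this section we prove the following.

\begin{Thm}\label{blocks}
Let $E^1,E^2,\dots$ be blocks over $B$. There is a Markov sequence $\{K_j\}$ of
complexes over $\Delta^n$ whose limit $X$ has the following properties.
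\begin{enumerate}
\item If every $E^l$ has an $R$-weight, then $\dim_GX=n$ for every nonzero
$R$-module $G$.
\item For all $j$ and $l$ there is a map $X\to E^l$ which is admissible with
respect to the composition $X\to K_j\to\Delta^n$.
\item If the sequence $E^l$ is computable, then $X$ is finitely defined.
\end{enumerate}
\end{Thm}

The blocks may have unbounded size, while a Markov sequence makes only a bounded
change in each simplex at each step. We first encode all the blocks in one
sequence with finitely many types, without subdividing the base. We then modify
that sequence so that it keeps changing only near a periodic family of
hyperplanes. Finally, we superimpose rescaled copies of it, whose hyperplanes have
bounded overlap. All bonding maps will be affine on simplices.

\subsection{Switches}

Let $\Sigma$ be a finite alphabet, and triangulate $[0,4]$ with integer vertices.
A \emph{switch} is an inverse sequence of graphs
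$\Gamma_k=\coprod_{u\in\Sigma^k}\Gamma^u$ over $[0,4]$ with these properties:
\begin{itemize}
\item The bonding maps are maps over $[0,4]$, and send $\Gamma^{uv}$ to $\Gamma^u$.
\item Each $\Gamma^u$ has exactly one vertex $o$ over $0$.
\item The simplices have finitely many types. If $s\subset\Gamma^u$ and
$s'\subset\Gamma^{u'}$ have the same type, there is an isomorphism $S_s\to S_{s'}$
over $[0,4]$ which takes the part in $\Gamma^{uv}$ to the part in $\Gamma^{u'v}$,
for every word $v$.
\end{itemize}
We say that $u$ \emph{conducts} if $\Gamma^u$ contains an edge path from $o$ to a
vertex over $4$. Such a path gives a $\Z$-weight on $\Gamma^u$. The weight of an
edge is the algebraic number of times the path crosses it, and the weights of the
vertices are obtained by the face maps.

\begin{Lem}\label{switch}
For every set $\sL$ of nonempty words over $\Sigma$ there is a switch such that
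\begin{enumerate}
\item $u$ conducts if it extends to an infinite word with no prefix in $\sL$;
\item for each $v\in\sL$, no sufficiently long word beginning with $v$ conducts.
\end{enumerate}
If $\sL$ is recursive, the switch can be given a coherent choice of isomorphisms.
\end{Lem}

\begin{proof}
\emph{The general case.} Let $|u|=k$. We use the indices $1,\dots,k,\infty$, with
the conventions $k+1=\infty+1=\infty$. The graph $\Gamma^u$ has the vertex $o$
over $0$, vertices $x_i$ over $1$, vertices $y_i,y'_i,z'_i$ over $2$, vertices
$z_i$ over $3$, and a vertex $o'$ over $4$. Here $y'_\infty=y_\infty$. Its edges are
$$ox_1,\qquad x_iy_i,\quad y_iz_i,\quad z_iz'_i,\quad z'_ix_{i+1},\qquad
z_\infty o',$$
with one exception: if $i\le k$ and the prefix of $u$ of length $i$ lies in $\sL$,
then $y_iz_i$ is replaced by $y'_iz_i$. The bonding map $\Gamma_{k+1}\to\Gamma_k$
renames the index $k+1$ as $\infty$. The zigzag from $o$ to $o'$ is unbroken
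exactly when $u$ has no prefix in $\sL$. This gives (1) and (2).

Up to renumbering, $S_s$ depends only on the letters that name $s$ and on which of
its indices equal $\infty$, unless $s=y_\infty z_\infty$. In that case $S_s$ also
records whether $z_i$ is joined to $y_i$ or to $y'_i$, for $i>k$. But this $S_s$
contains no edge $x_iy_i$. Interchanging $y_i$ and $y'_i$ where necessary
therefore identifies all such sequences. The interchanges commute with the bonding
maps, since the one at index $i$ depends only on the first $i$ letters.

\emph{The recursive case.} Take a Turing machine with a one-sided tape of two
tracks, the first of which holds an infinite read-only input. The machine tests
the prefixes of the input in turn, and halts when it finds one in $\sL$. If there
is none, it visits every cell. If the input begins with $v\in\sL$, it halts after
visiting at most $L(v)$ cells, for some bound $L(v)$.

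A \emph{configuration} is a finite word $c$ that records the second track on the
visited cells, the position of the head, and the state. We allow all words of this
form, whether reachable or not. The next configuration $c^+$, if defined, depends
only on $c$ and the first $|c|$ input letters, and $|c|\le|c^+|\le|c|+1$. Let
$[c]$ be the first $k$ letters of $c\#\#\cdots$, where $\#$ is a new letter.

For $|u|=k$, the graph $\Gamma^u$ has the vertex $o$, and a vertex $x_a$ over $1$
for each word $a$ of length $k$ in the enlarged alphabet. We join $o$ to
$x_{[c_0]}$, where $c_0$ is the initial configuration. Whenever
$(a,b)=([c],[c^+])$ for some $c$ and some input beginning with $u$, we add a vertex
$y_{a,b}$ over $2$, joined to $x_a$ and $x_b$. To each $x_a$ such that $a$ does not
contain $\#$, we attach a copy of $[1,4]$. The bonding maps delete last letters.

A run that never halts gives a path from $o$ to a vertex $x_a$ with no $\#$ in $a$.
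This proves (1). Now let $u$ begin with $v\in\sL$, and let $k>L(v)$. Let $\mathcal C$
be the set of all configurations that lead, on input $u$, to the halting
configuration of the actual run. Lengths never decrease, so every $c\in\mathcal C$
has $|c|<k$. Hence $[c]$ contains $\#$ and determines $c$. The set $\mathcal C$ is
closed under taking successors and predecessors. It follows that the component of
$o$ contains only $o$, vertices $x_{[c]}$ with $c\in\mathcal C$, and vertices
$y_{a,b}$. This proves (2).

Name each simplex by the list of the names of its vertices, together with $u$. A
name consists of a symbol from a finite list and a bounded number of words of length
$k$. The names form a regular language when these words are read in parallel. Indeed,
one step of a Turing machine can be checked by a finite automaton (a standard fact;
compare \cite{KN}), and the prefixes of a regular language form a regular language.
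Fix deterministic automata for the names. Let the type of a simplex be its symbol
together with the states reached on its name and on the names of its vertices.
Replacing one initial segment by the other gives the required isomorphisms, and they
are coherent.
\end{proof}

\subsection{Encoding the blocks}

Code the vertices of $E^l$ by distinct binary words of some length $m_l\ge1$. Cut
every binary word into consecutive segments of lengths $m_1,m_2,\dots$. We regard a
simplex $J$ of $B$ as a set of vertices, and put $\Sigma_J=\{0,1\}^J$. A word
$u\in\Sigma_J^k$ is then a family $(u_a)_{a\in J}$ of binary words.

For $k\ge m_1+\dots+m_l$, call $u$ \emph{$l$-correct} if the $l$-th segment of each
$u_a$ codes a vertex of $E^l$ over $a$, and these vertices span a simplex. Let
$\sL_J$ consist of the words of length $m_1+\dots+m_l$ that are not $l$-correct, for
all $l\ge1$. Let $\Gamma_J$ be a switch for $\sL_J$. If the blocks are computable,
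we use a computable coding. Then $\sL_J$ is recursive, and we take the coherent switch.

Let $t_a$ be the barycentric coordinates of $B$, and let $\epsilon=1/(n+2)$. By
simplicial approximation, there are a subdivision $B'$ of $B$ and simplicial maps
$h_J:B'\to[0,4]$, one for each simplex $J$ of $B$, with
$$h_J=0\ \text{ where }\min_{a\in J}t_a=0,\qquad
h_J=4\ \text{ where }\min_{a\in J}t_a\ge\epsilon.$$
For a simplex $\sigma$ of $B'$ with carrier $I$ in $B$, put
$$Y_k(\sigma)=\bigl\{(u,(s_J)_{\emptyset\ne J\subset I})\ \big|\
u\in\Sigma_I^k,\ s_J\in\Gamma_J^{u|J}(h_J(\sigma))\bigr\}.$$
To pass to a face with carrier $I'$, restrict $u$ to $I'$, take the corresponding
faces of the $s_J$ with $J\subset I'$, and forget the other $s_J$. A forgotten $s_J$
lies over $0$ on that face, where $o$ is the only possibility. Hence each element is
determined by its vertices, and $Y_k$ is a complex over $B'$. Truncation of $u$ and
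the bonding maps of the switches give maps $Y_{k+1}\to Y_k$ over $B'$.

\begin{Lem}\label{encode}
\begin{enumerate}
\item The sequence $\{Y_k\}$ has finitely many types, with isomorphisms over $B'$.
They are coherent if those of the switches are.
\item If every $E^l$ has an $R$-weight, then so does every $Y_k$.
\item For each $l$ and all large $k$ there is an admissible map $Y_k\to E^l$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $s=(u,(s_J))\in Y_k(\sigma)$. A simplex of $S_s$ is given by a face of
$\sigma$, a word $v$ appended to the restriction of $u$, and simplices of the
sequences $S_{s_J}$ in the parts labelled by the restrictions of $v$. The
isomorphisms of the switches preserve these labels. They therefore combine to an
isomorphism for any two simplices with the same $\sigma$ and the same types of all
the $s_J$. This construction commutes with composition and restriction.

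(2) Choose $l$ with $m_1+\dots+m_l\ge k$. Regard the product of the weights on
$E^1(I),\dots,E^l(I)$ as a measure on words, and truncate the words to length $k$. We
obtain measures $\mu_I$ of mass $1$ on $\Sigma_I^k$, compatible with restriction to
faces of $I$. Every set $E^{l'}(I)$ is nonempty, since it has mass $1$. So if
$\mu_I(u)\ne0$, then $u$ extends to an infinite word that is $l'$-correct for all
$l'$. Hence every $u|J$ conducts.

Fix a $\Z$-weight $w_J^u$ on $\Gamma_J^u$ for each conducting word $u\in\Sigma_J^k$,
and put $w^u_J=0$ for the other words. Define
$$w(u,(s_J))=\mu_I(u)\prod_{J\subset I}w_J^{u|J}(s_J).$$
To push $w$ to a face, first sum over the $s_J$ and then over $u$. Each forgotten
factor sums to $1$, and we obtain the same formula for the face. Thus $w$ is a weight.

(3) Take $k$ so large that, for every $J$, each conducting word in $\Sigma_J^k$ is
$l$-correct. For a word $v\in\Sigma_J^k$ that is not $l$-correct, let $O(J,v)$ be the
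union of the open simplices $(u,(s_{J'}))$ such that $J\subset I$, $u|J=v$, and $s_J$
lies outside the component of $o$. No face of such an $s_J$ lies over $0$, so $s_J$ is
never forgotten. The defining condition is therefore preserved on passing to faces,
and clearly also on passing to cofaces. Hence $O(J,v)$ is a union of components of $Y_k$.

The set $O(J,v)$ lies over the open star of $J$ in $B$, hence over the open star of
some vertex $b$ of $\Delta^n$. On each of its components, a constant map to $E^l_b$ is
admissible. We define the map in this way on every component that lies in some $O(J,v)$.

Consider a point of any other component, with label $u$, and put
$J=\{a\mid t_a>\epsilon\}$. This set is nonempty, and $s_J$ is a vertex over $4$. If
$u|J$ were not $l$-correct, it would not conduct, and the point would lie in
$O(J,u|J)$. So the $l$-th segments of the $u_a$, $a\in J$, code a simplex of $E^l$ over
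$J$. Send our point to the point of that simplex whose barycentric coordinates are
proportional to $t_a-\epsilon$. This map is continuous on each closed simplex of $Y_k$,
and it is admissible.
\end{proof}

\subsection{Concentrating the sequence near hyperplanes}

Let $\alpha$ run over the $n(n+1)/2$ linear forms $x_a$ and $x_a-x_b$, $a<b$, on $\R^n$.
The hyperplanes $\alpha\in\Z$ define the standard triangulation $T$ of $\R^n$. Put
$T_k=2^{-k}T$; then $T_{k+1}$ subdivides $T_k$. Colouring the vertex $x$ by
$\sum_ax_a\bmod(n+1)$ makes $T$ a complex over $\Delta^n$. Denote this map by $\chi$.

Let $\xi=(2^{-1},\dots,2^{-n})$ and $T'=T+\xi$. We call the hyperplanes
$\alpha(x-\xi)\in\Z$ \emph{walls}. For $k\ge n$, the triangulation $T_k$ subdivides $T'$.
Fix $r$ so large that the map $x\mapsto\chi(2^{-r}x)$ has a simplicial approximation
$g:T'\to B'$. We take $g$ periodic under $\Lambda=2^r(n+1)\Z^n$. Let $Z_k$ be the
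pull-back of $Y_k$ by $g$. It is a $\Lambda$-periodic complex over $T'$. The type of a
simplex of $Z_k$ consists of its base simplex modulo $\Lambda$ and the type of its image
in $Y_k$.

For $l\ge1$ put
$$C_l=\{x\in\R^n\mid \operatorname{dist}(\alpha(x-\xi),\Z)\ge2^{-l}\text{ for all }\alpha\}.$$
This set meets each $n$-simplex of $T'$ in a convex subset of its interior, possibly
empty. It is a subcomplex of $T_k$ for $k\ge\max\{l,n\}$.

Let $k\ge n$. For $\sigma\in T_k$, let $\bar\sigma$ be its carrier in $T'$. Let
$\lambda(\sigma)$ be the least $l\le k$ with $\sigma\subset C_l$, or $k$ if there is
none. Define
$$W_k(\sigma)=Z_{\lambda(\sigma)}(\bar\sigma).$$
The function $\lambda$ does not increase on passing to a face. The face maps and bonding
maps of $\{Z_k\}$ therefore give face maps for $W_k$, bonding maps $W_{k+1}\to W_k$, and
maps $Z_k\to W_k$. All of them are maps over $\R^n$. Thus the sheets of $W_k$ over $C_l$
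stop splitting after stage $l$.

Call $\sigma$, and the simplices over it, \emph{active} if $\sigma$ meets a wall. In this
case $\sigma$ misses $C_{k-1}$, so $\lambda=k$ on all its faces; moreover, the carriers
of its vertices span $\bar\sigma$. If $\sigma$ is not active, it lies in $C_k$. All its
vertices then have carrier $\bar\sigma$, and by convexity one of them has the same value
of $\lambda$ as $\sigma$. In both cases an element of $W_k(\sigma)$ is determined by its
vertices. So $W_k$ is a $\Lambda$-periodic complex over $T_k$.

\begin{Lem}\label{thin}
\begin{enumerate}
\item If $s\subset W_k$ is not active, then $S_s$ is just the sequence of subdivisions of
$s$ induced by $T_k,T_{k+1},\dots$.
\item The sequence $\{W_k\}$ has finitely many types, with isomorphisms that cover
homotheties of the base simplices and preserve activity. They are coherent if those of
$\{Y_k\}$ are.
\item If $Y_k$ has an $R$-weight, then $W_k$ has a periodic $R$-weight.
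\item For each $l$ and all large $k$ there is a periodic map $W_k\to E^l$ which is
admissible with respect to $x\mapsto\chi(2^{-r}x)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The base simplex lies in $C_k$, and $W_{k+m}$ coincides with $W_k$ over $C_k$.

(2) For an inactive simplex over $\sigma\in T_k$, the type is the translation class of
$2^k\sigma$. For an active $s\in W_k(\sigma)=Z_k(\bar\sigma)$, we record in addition the
type of $s$ in $Z_k$ and, for each vertex $x$ of $\sigma$, the set of forms $\alpha$ with
$\alpha(x-\xi)\in\Z$.

A simplex of $s[m]$ consists of a simplex $\rho\subset\sigma$ of $T_{k+m}$ and an element
of $Z_{\lambda(\rho)}(\bar\rho)$ that belongs to $S_s$ in $\{Z_k\}$. Here
$k\le\lambda(\rho)\le k+m$. The set $\sigma\cap C_l$, for $l\ge k$, is cut out by the walls
that meet $\sigma$. Hence the number $\lambda(\rho)-k$ and the face $\bar\rho$ of
$\bar\sigma$ are determined by the record and by the position of $\rho$ in $\sigma$. For
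two simplices with the same record, the homothety of their bases and the chosen
isomorphism in $\{Z_k\}$ therefore combine to an isomorphism in $\{W_k\}$. It preserves
the records of faces and descendants when the isomorphisms in $\{Z_k\}$ are coherent. The
construction commutes with composition and restriction.

(3) Pull the weight back to $Z_k$ and push it forward to $W_k$.

(4) For a simplex $\tau$ of $T'$, let $\langle\tau\rangle$ be the carrier of $g(\tau)$ in
$\Delta^n$. Lemma~\ref{encode} gives a periodic map $Z_k\to E^l$ that sends the part over
$\tau$ into $E^l_{\langle\tau\rangle}$.

For each $n$-simplex $\tau$, choose a point $e_\tau\in E^l_{\langle\tau\rangle}$. Since
$E^l_{\langle\tau\rangle}$ is connected, we can deform the map on each $n$-simplex over
$\tau$, relative to its boundary and within $E^l_{\langle\tau\rangle}$, until it equals
$e_\tau$ over $C_k\cap\tau$. We make these choices periodically. The complexes $Z_k$ and
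$W_k$ coincide outside $C_{k-1}$. We thus obtain a map $W_k\to E^l$, equal to $e_\tau$ over
$C_k\cap\tau$.

If $x$ lies in the open simplex $\tau$, of any dimension, then $g(x)$ lies in the open
simplex $g(\tau)$. Since $g$ is a simplicial approximation, $\langle\tau\rangle$ is
contained in the carrier of $\chi(2^{-r}x)$. Hence the map is admissible.
\end{proof}

\subsection{Superimposing all scales}

\begin{proof}[Proof of Theorem~\ref{blocks}]
For $0\le i\le j-n$, the rescaled complex $2^{-i}W_{j-i}$ is a $\Lambda$-periodic complex
over $T_j$. We call it the \emph{$i$-th factor}. For $j\ge n$, let $K_j$ be the fibre
product of these factors over $T_j$, divided by $\Lambda$. It is a finite complex over the
triangulated torus $T_j/\Lambda$, and a complex over $\Delta^n$ by means of $\chi(2^jx)$.

The map $K_{j+1}\to K_j$ forgets the last factor and applies the bonding maps in the others.
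It covers the identity of the torus. Hence it is affine on simplices, and the mesh
condition holds. Let $X$ be the limit; then $\dim X\le n$.

The walls of the $i$-th factor are the hyperplanes $\alpha(x)\in2^{-i}(\Z+\alpha(\xi))$.
Since $\alpha(\xi)$ is a dyadic rational and not an integer, all numbers in
$\Z+\alpha(\xi)$ have the same $2$-adic valuation. So no hyperplane is a wall for two
different $i$. For $i\le j-n$ these walls are among the hyperplanes $\alpha\in2^{-j}\Z$,
and a simplex of $T_j$ meets at most two such hyperplanes for each $\alpha$. Therefore
\emph{at most $n(n+1)$ factors are active over any simplex of $T_j$.}

Let $s\subset K_j$ lie over $\sigma$. Define its type to consist of the class of
$2^j\sigma$ modulo $2^n\Lambda$ and the list of types of its active components, in
increasing order of $i$. There are finitely many types.

Suppose that $s'\subset K_{j'}$, over $\sigma'$, has the same type. The homothety
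$\sigma\to\sigma'$ has the form $x\mapsto2^{-j'}(2^jx-v)$ with $v\in2^n\Lambda$. The
sequence $S_s$ is the fibre product of the sequences over the components of $s$ and of the
future factors $i>j-n$ restricted to $\sigma$. We match these with those of $s'$ as follows.
\begin{itemize}
\item Inactive components contribute only subdivisions, by Lemma~\ref{thin}(1).
\item Active components are matched in order by Lemma~\ref{thin}(2).
\item The homothety carries the future factor $i$ onto the future factor $i+j'-j$,
because $2^{i-j}v\in\Lambda$.
\end{itemize}
This gives an isomorphism $S_s\to S_{s'}$. Hence $\{K_j\}$ is Markov.

The matching preserves activity and the order of the factors. When the isomorphisms of
$\{W_k\}$ are coherent, those of $\{K_j\}$ are therefore closed under composition and
restriction. This proves (3).

Under the assumption of (1), each $K_j$ has an $R$-weight over $T_j/\Lambda$, the product of
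the weights of the factors. By \eqref{split} and continuity, $G=H^n(\R^n/\Lambda;G)$ injects
into $\check H^n(X;G)$. This proves (1).

For (2), take $i=j+r$ and $k$ large. Project $X$ to $2^{-i}W_k/\Lambda$ and apply the map of
Lemma~\ref{thin}(4). The result is admissible with respect to
$\chi(2^{-r}2^ix)=\chi(2^jx)$, as required.
\end{proof}

\section{Markov compacta with prescribed dimensions}

We now apply Theorem~\ref{blocks} to two families of blocks. Their sizes grow with $p$, but
the triangulation of the base does not depend on $p$.

\begin{Thm}\label{basic}
Let $n\ge2$, and let $P\subset Q$ be sets of primes. There is a Markov compactum
$X=X(n,P,Q)$ with $\dim X=\dim_\Q X=n$ and
$$(\dim_{\Z_p}X,\ \dim_{\Z_{p^\infty}}X)=
\begin{cases}
(1,1),&p\in P,\\
(n,n-1),&p\in Q\setminus P,\\
(n,n),&p\notin Q.
\end{cases}$$
If $P$ and $Q$ are recursively enumerable, $X$ can be taken finitely defined.
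\end{Thm}

For a block $E$ and a complex $K$ over $\Delta^n$, we write $E(K)=K\times_{\Delta^n}E$. This
is the pull-back construction of \cite{Dr3}.

\subsection{Lowering the mod $p$ dimension}

The first block is a finite substitute for the Edwards--Walsh modification; compare
\cite{Wa} and \cite[\S4]{Dr3}.

\begin{Lem}\label{blockE}
For every prime $p$ there is a block $E=E(n,p)$ over $\beta^2\Delta^n$ with a
$\Z[\frac1p]$-weight such that
$$H^1(E(K);\Z_p)\to H^1(E(L);\Z_p)$$
is onto for every complex $K$ over $\Delta^n$ and every subcomplex $L$.
\end{Lem}

\begin{proof}
We construct $E_\sigma$ over $\beta\sigma$, together with a weight, by induction on the face
$\sigma$. If $\dim\sigma\le1$, put $E_\sigma=\sigma$. Otherwise the union
$E_{\partial\sigma}$ of the pieces over the proper faces is connected. Let
$\pi:\widetilde E\to E_{\partial\sigma}$ be its regular covering with group
$H=H_1(E_{\partial\sigma};\Z_p)$, and let $E_\sigma$ be the mapping cone of $\pi$. It maps
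conically onto $\sigma$, with the apex going to the barycenter.

Give the apex weight $1$. Give the cone on each lift of a simplex $s$ the weight $w(s)/|H|$.
These weights are compatible with the face maps because $\pi$ is a covering of degree $|H|$,
and $|H|$ is a power of $p$. At the end we subdivide once more to obtain a simplicial complex.

The map $\pi^*$ is zero on $H^1(-;\Z_p)$. By the exact sequence of the mapping cone, every map
$E_{\partial\sigma}\to K(\Z_p,1)$ extends over $E_\sigma$. This is also true when
$\dim\sigma\le1$. Extending over the preimage of one simplex of $K$ at a time, we extend any map
$E(L)\to K(\Z_p,1)$ over $E(K)$.
\end{proof}

\subsection{Lowering the $\Z_{p^\infty}$ dimension}

The second block combines a Moore space with the mapping cylinder used in Pontryagin's surfaces.

\begin{Lem}\label{blockF}
For every prime $p$ there is a block $F=F(n,p)$, over a subdivision of $\Delta^n$ independent of
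$p$, which has both a $\Z[\frac1p]$-weight and a $\Z_p$-weight, and for which
$$H^n(K,L;\Z_p)\to H^n(F(K),F(L);\Z_{p^\infty})$$
is zero for every complex $K$ over $\Delta^n$ and every subcomplex $L$.
\end{Lem}

\begin{proof}
Take a PL $n$-ball $D\subset\Int\Delta^n$, written as the join $S^1*\Delta^{n-2}$. Fix a
triangulation of $\Delta^n$ that refines this join and has an $n$-simplex $\tau\subset\Int D$
disjoint from $\Delta^{n-2}$. The $p$-fold covering of $S^1$ induces a covering of $D$ by a ball,
branched along $\Delta^{n-2}$. Collapse each fibre over $\partial D$ to a point.

The resulting space $M$ over $D$ is $\partial D$ with an $n$-cell attached by a map of degree $p$.
Thus $H^n(M,\partial D;\Z)=\Z$, and the generator of $H^n(D,\partial D;\Z)$ pulls back to $\pm p$.
Let $\mu$ equal $p$ on the simplices of $M$ over $\partial D\cup\Delta^{n-2}$, and $1$ on the
others. These measures have total mass $p$ and are compatible with the face maps.

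Take a second copy of $M$. Glue it to $D$ by identifying $\tau$ with one of its lifts, and then
delete the open simplex $\tau$. Call the result $M'$. The connected sum of two balls is
$S^{n-1}\times[0,1]$, so $M'$ is the mapping cylinder of a map of spheres of degree $\pm p$, whose
domain is $\partial D\subset D$. Hence $H^n(M',\partial D;\Z)=\Z_p$.

Glue along $\partial D$ to form
$$F=(\Delta^n\setminus\Int D)\cup M\cup M',$$
and subdivide barycentrically. This is a block. It has a $\Z[\frac1p]$-weight, equal to $\mu/p$ on
$M$, to $1$ on $\Delta^n\setminus\Int D$, and to $0$ on the remaining simplices. For the
$\Z_p$-weight, take the unit weight on $\Delta^n$ minus the measure $\mu$ on the second copy of $M$.
The total mass is $1-p=1$. The two terms cancel on the deleted simplex $\tau$, so the difference
defines a weight on $F$.

The generator of $H^n(D,\partial D;\Z)$ pulls back to an element $(\pm p,t)$ of
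$$H^n(M\cup M',\partial D;\Z)=\Z\oplus\Z_p.$$
Its tensor product with an element of order $p$ in $\Z_{p^\infty}$ is zero. The group
$H^n(K,L;\Z_p)$ is generated by the classes supported in the copies of $D$ inside the $n$-simplices
of $K$ not in $L$. Each of these classes therefore dies.
\end{proof}

\subsection{Proof of the realization}

\begin{proof}[Proof of Theorem~\ref{basic}]
Pass to a common subdivision of the base. Apply Theorem~\ref{blocks} to a sequence that lists the
blocks $E(n,p)$ for $p\in P$, the blocks $F(n,p)$ for $p\in Q$, and the trivial block $\Delta^n$,
with repetitions allowed. Both constructions above are effective. So the sequence can be taken
computable if $P$ and $Q$ are recursively enumerable.

Every listed block has a $\Q$-weight. If $p\notin P$, every listed block has a $\Z_p$-weight. If
$p\notin Q$, every listed block has a $\Z_{(p)}$-weight. Theorem~\ref{blocks}(1) gives
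$\dim X=\dim_\Q X=n$, gives $\dim_{\Z_p}X=n$ for $p\notin P$, and gives
$\dim_{\Z_{p^\infty}}X=n$ for $p\notin Q$.

For the upper bounds, let $E$ be any listed block, and fix $j$. Let $\psi:X\to E$ be the map from
Theorem~\ref{blocks}(2). For each simplex $s\subset K_j$, it sends $(\phi^\infty_j)^{-1}(s)$ into
the piece of $E$ that is canonically identified with $E(s)\subset E(K_j)$. These maps agree on
intersections and define a map $X\to E(K_j)$. Its composition with $E(K_j)\to K_j$ sends each
$x\in X$ into the carrier of $\phi_j^\infty(x)$. So this composition is linearly homotopic to
$\phi_j^\infty$. Consequently, for every closed $A\subset X$, the projection factors up to homotopy
of pairs as
\begin{equation}\label{factor}
(X,A)\longrightarrow(E(K_j),E(A_j))\longrightarrow(K_j,A_j).
\end{equation}

Let $p\in P$. Every class in $\check H^1(A;\Z_p)$ comes from some $A_j$. By Lemma~\ref{blockE} and
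\eqref{factor}, it extends over $X$. Thus $\dim_{\Z_p}X=1$, and $\dim_{\Z_{p^\infty}}X=1$ by
\eqref{B1}.

Let $p\in Q$. By Lemma~\ref{blockF}, \eqref{cont} and \eqref{factor}, the map
$\check H^n(X,A;\Z_p)\to\check H^n(X,A;\Z_{p^\infty})$ is zero for all $A$. Now \eqref{socle} gives
$\dim_{\Z_{p^\infty}}X\le n-1$. For $p\in Q\setminus P$, equality follows from \eqref{B1}.
\end{proof}

For the finitely many primes with $d_p>q$ we use Dranishnikov's examples. By
\cite[Theorem 3.1]{Dr3}, for every prime $p$ and every $d\ge2$ there is a compactum $V(p,d)$, defined
by one building block, with
$$\dim V(p,d)=d,\qquad \dim_{\Z[1/p]}V(p,d)=1.$$
It is finitely defined. By the universal coefficient formula, it has dimension $1$ with respect to
$\Q$ and to the Bockstein groups of every other prime. Hence $\dim_{\Z_{(p)}}V(p,d)=d$.
Theorem~\ref{exponent} and Proposition~\ref{necessity} then give
$$\dim_{\Z_p}V(p,d)=d,\qquad\dim_{\Z_{p^\infty}}V(p,d)=d-1.$$

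\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Proposition~\ref{necessity}. Assume (a) and (b). Put
$$P_n=\{p\mid d_p<n\},\qquad Q_n=\{p\mid e_p<n\}.$$
Then $P_n\subset Q_n$ by (a). The finite disjoint union
$$X=[0,1]\ \sqcup\ \coprod_{n=2}^{q}X(n,P_n,Q_n)\ \sqcup\coprod_{d_p>q}V(p,d_p)$$
is a Markov compactum. It is finitely defined if (c) holds. Its cohomological dimensions are the
maxima of those of the summands, so $\dim_\Q X=q$.

Fix $p$. The pair $(\dim_{\Z_p},\dim_{\Z_{p^\infty}})$ for $X(n,P_n,Q_n)$ equals $(n,n)$ if
$n\le e_p$. It equals $(d_p,e_p)$ if $e_p<n\le d_p$, and $(1,1)$ if $n>d_p$. The interval and these
summands together therefore give the pair $(\min\{q,d_p\},\min\{q,e_p\})$. The summands
$V(p',d_{p'})$ with $p'\ne p$ give $(1,1)$. If $d_p\le q$, we obtain $(d_p,e_p)$. If $d_p>q$, the
summand $V(p,d_p)$ raises the pair to $(d_p,d_p-1)$, which equals $(d_p,e_p)$ by (b).
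\end{proof}

\begin{thebibliography}{Dr4}

\bibitem[BN]{BN} G.~C. Bell and A. Nag\'orko, \emph{Detecting topological properties of Markov
compacta with combinatorial properties of their diagrams}, arXiv:1711.08227.

\bibitem[Dr1]{Dr1} A.~N. Dranishnikov, \emph{Homological dimension theory}, Russian Math. Surveys
\textbf{43} (1988), no.~4, 11--63.

\bibitem[Dr2]{Dr2} A.~N. Dranishnikov, \emph{Cohomological dimension theory of compact metric
spaces}, Topology Atlas Invited Contributions \textbf{6} (2001); arXiv:math/0501523.

\bibitem[Dr3]{Dr3} A.~N. Dranishnikov, \emph{Cohomological dimension of Markov compacta}, Topology
Appl. \textbf{154} (2007); arXiv:math/0611028.

\bibitem[Dr4]{Dr4} A.~N. Dranishnikov, \emph{On dimension of product of groups}, arXiv:1902.03201.

\bibitem[KN]{KN} B. Khoussainov and A. Nerode, \emph{Automatic presentations of structures}, Logic
and Computational Complexity, Lecture Notes in Comput. Sci. \textbf{960}, Springer, 1995, 367--392.

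\bibitem[KS]{KS} J. Kopra and V. Salo, \emph{Sofically presented dynamical systems},
arXiv:2105.06767.

\bibitem[Ne]{Ne} V. Nekrashevych, \emph{Polytopal substitutions and conformal dimension},
arXiv:2610.31530.

\bibitem[Pa]{Pa} D. Pawlik, \emph{Gromov boundaries as Markov compacta}, arXiv:1503.04577.

\bibitem[Wa]{Wa} J.~J. Walsh, \emph{Dimension, cohomological dimension, and cell-like mappings},
Shape Theory and Geometric Topology, Lecture Notes in Math. \textbf{870}, Springer, 1981, 105--118.

\end{thebibliography}

\end{document}
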